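# Exact spinor strips and triality for SO(2N) gauge theories with spinors/conjugate spinors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we evaluate exactly the topological vertex partition functions obtained by Li and Yagi for five-dimensional $\mathcal N=1$ SO(4), SO(6) and SO(8) gauge theories with spinors/conjugate spinors. The infinite Young diagram sum in each strip is governed by a $2\times2$ Lax matrix. Using this matrix, we prove the identity that they conjectured for the perturbative part, and we reduce the strip amplitude to a finite Pfaffian. We then realize the strip as a loop group element. It follows, to all instanton orders, that the SO(8) partition function with two spinors is the triality image of the Nekrasov function with two vectors, and that the SO(6) and SO(4) partition functions are U(4) and U(2)×U(2) Nekrasov functions. The case of one spinor and one conjugate spinor requires a sign correction. For SO(8), we also derive identities at finite $\hbar$ that underlie the boundary conditions of the Seiberg-Witten curve at the O5-planes.

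## 1 Introduction

Five-dimensional $\mathcal N=1$ gauge theories with orthogonal gauge groups are realized by 5-brane webs with an O5-plane. These webs also accommodate spinor matter. An additional 5-brane ending on the O5-plane creates an "Sp(0)" node, whose instantons are the spinor particles [1]. A web can have one such node on each side, and the way it meets the O5-plane determines whether the two spinors have the same chirality [2].

The instanton partition functions of these theories have been studied by the ADHM method [3]. In the unrefined limit, Nawata and Zhu wrote the SO($n$) integrals as sums over Young diagrams, and checked the equality of the pure SO(6) and SU(4) functions up to six instantons [4]. Chen, Jiang, Nawata and Shao extended this to spinors [5], starting from the quantum mechanics of [6]. Their formula contains conjectural multiplicities, and they checked SO(8) triality and the low-rank isomorphisms up to five instantons.

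Recently, Li and Yagi [7] applied the topological vertex with an O5-plane [8] to SO($2N$) theories with $N=2,3,4$ and with two spinors, or one spinor and one conjugate spinor. From the thermodynamic limit they obtained Seiberg-Witten curves, which distinguish the two cases by their boundary conditions. Each spinor enters their formula through an infinite sum over a Young diagram $\lambda$, even at fixed instanton number. The perturbative part was evaluated by means of a conjectural identity, whose $N=0$ case appeared in [9]. The instanton part was not compared with an ADHM formula, because the sum over $\lambda$ could not be performed.

In this paper, we perform this sum and obtain the following results.

1. The conjectured identity holds for $N\le4$ and fails for $N\ge5$ (section 2.4).
2. For arbitrary diagrams on the color branes, the strip amplitude is an explicit finite Pfaffian (section 2.5).
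3. The SO(8) strip amplitudes are covariant under triality. To all instanton orders, the theory with two spinors has the ADHM partition function of the theory with two vectors. The theory with one spinor and one conjugate spinor has the partition function of the theory with one vector and one conjugate spinor (section 3.2).
4. To all instanton orders, the SO(6) and SO(4) partition functions are U(4) and U(2)×U(2) Nekrasov functions (section 3.3).
5. The SO(8) boundary conditions have an exact counterpart at finite $\hbar$ (section 3.4).

For one spinor and one conjugate spinor, these statements need a sign that is absent from the gluing formula of [7]. We show that this sign is forced already at one instanton.

Our tools come from several sources. The discrete Riemann-Hilbert method is that of [10], which was applied to the $q$-Racah ensemble in [11]. We use a Giambelli-type formula as in [12] and a Pfaffian identity of the type studied in [13]. The description of Nekrasov sums by free fermions and linear systems was developed for unitary groups in [14], and orthogonal systems were treated in [15]. What we add is the identification of the spinor strip with a $q$-Racah ensemble and with a specific loop in Spin($2N$). We include derivations of the auxiliary identities.

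This paper is organized as follows. In section 2, we sum over $\lambda$ and obtain the perturbative part and the Pfaffian formula. In section 3, we construct the loop group element, identify the instanton partition functions, and discuss the Seiberg-Witten curve. We conclude in section 4.

## 2 Strip amplitude via Lax matrix

In this section, we evaluate the strips for $N\le4$. All parameters are generic, and partition functions are formal series in the instanton factor.

### 2.1 Spinor/conjugate spinor strips

For Coulomb moduli $a_i$ and spinor mass $m$, we put
$$
g=e^{-\hbar},\quad \alpha_{\pm i}=e^{\mp a_i},\quad r=e^{-\frac12\sum_i a_i},\quad M=e^{-m},\quad b=r/M .
$$
We also abbreviate
$$
\hat y=y+y^{-1},\quad [y]=y-y^{-1},\quad \operatorname{sh}y=y^{1/2}-y^{-1/2},\quad \zeta=\operatorname{sh}g,\quad P(y)=\prod_{i=1}^N(\hat\alpha_i-\hat y).
$$
For a weight $w$ we write $\alpha^w=e^{-w\cdot a}$. The characters of the vector, spinor and conjugate spinor are $\chi_V,\chi_S,\chi_C$. The weights of $S$ have an odd number of entries $+\frac12$.

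For a Young diagram based at $u$, a box $s$ of content $c(s)$ sits at $ug^{c(s)}$. A diagonal hook with arm $k$ and leg $l$ defines a *particle* at $ug^{k+1/2}$ with charge $\varepsilon=1$ and a *hole* at $ug^{-l-1/2}$ with charge $\varepsilon=-1$. For $\lambda$ based at $u$ and $\nu$ based at $u'$, the Nekrasov factor is
$$
N_{\lambda\nu}(u/u')=\prod_{s\in\lambda}\Big(1-\frac{x_s}{u'}\Big)\prod_{s\in\nu}\Big(1-\frac{u}{x'_s}\Big)\prod_{\xi,\xi'}\Big(1-\frac{\xi}{\xi'}\Big)^{-\varepsilon(\xi)\varepsilon(\xi')}.\tag{2.1}
$$
Here $x_s,x'_s$ are box positions, and $\xi,\xi'$ run over the particles and holes of $\lambda,\nu$. This is the usual character $K_\lambda+K_\nu^*+\zeta^2K_\lambda K_\nu^*$ with $K_\lambda=\sum_s g^{c(s)}$, rewritten by $\zeta uK_\lambda=\sum\varepsilon(\xi)\xi$. In $N_{\lambda\lambda}(1)$ the vanishing factors cancel.

The spinor strip carries a diagram $\lambda$ based at $b$ and color diagrams $\mu=(\mu_1,\dots,\mu_N)$ based at $\alpha_i$. We denote their box positions by $x_s$ and $y_s$, and their particles and holes by $\xi$ and $\eta$. We transpose all diagrams relative to [7], which only relabels the sums. Up to a factor independent of the diagrams, the summand of the strip in [7] is
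$$
w(\lambda)\prod_{i=1}^N\left[\frac{e^{-\ell_i|\mu_i|/2}\,g^{\|\mu_i^T\|^2/2}\prod_{s\in\mu_i}g^{(N-i)c(s)}}{\prod_{s\in\mu_i}(1-g^{\mathrm{hk}(s)})}\,
\frac{N_{\lambda\mu_i}(b/\alpha_i)\,N_{\varnothing\lambda^T}(\alpha_ib)}{N_{\lambda\varnothing}(b/\alpha_i)\,N_{\mu_i\lambda^T}(\alpha_ib)}\right]\prod_{i<j}\frac1{N_{\mu_i\mu_j}(\alpha_i/\alpha_j)} .\tag{2.2}
$$
Here $\mathrm{hk}(s)$ is the hook length, $\|\mu_i^T\|^2$ is the sum of the squared column lengths, and
$$
e^{-\ell_i}=\mathfrak q\,\alpha_i^{2N-2i-1}\prod_{j<i}\alpha_j\prod_{j>i}\alpha_j^{-1},\qquad \mathfrak q=e^{-m_0+(2^{N-4}-1)(m_L+m_R)},
$$
$$
w(\lambda)=\frac{N_{\lambda\lambda^T}(b^2)}{N_{\lambda\lambda}(1)}\prod_{s\in\lambda}\left[-\frac{x_s^3}{b}\prod_{i=1}^N\frac{1-\alpha_i/x_s}{1-\alpha_ix_s}\right].\tag{2.3}
$$
As in [7], the sum over $\lambda$ is a series in $Q=b^2$ at fixed $A_i=\alpha_i/b$. We write $Z_0=\sum_\lambda w(\lambda)$, and $\langle\!\langle\cdot\rangle\!\rangle$ for the average with weight $w(\lambda)/Z_0$.

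We now insert (2.1) into (2.2). The particles and holes of $\lambda$ and $\mu$ interact through
$$
\prod_\eta\mathcal Y(\eta)^{-\varepsilon(\eta)},\qquad \mathcal Y(y)=\prod_\xi(\hat y-\hat\xi)^{\varepsilon(\xi)} .
$$
Those of different colors interact through $\prod\operatorname{sh}(\eta/\eta')^{\varepsilon(\eta)\varepsilon(\eta')}$. Each box of $\mu_i$ collects the factor
$$
(-1)^{N-i+1}\,\frac{\mathfrak q^{1/2}\,r\,(\alpha_iy_s)^{-1/2}}{\operatorname{sh}(g^{\mathrm{hk}(s)})\prod_{j\ne i}(1-\alpha_j/y_s)}\,\frac{1-b/y_s}{1-by_s}.\tag{2.4}
$$
Let $\mathrm{lg}(\mu)$ be the total leg length of the diagonal hooks, and put
$$
\Delta(\mu)=\det\left[\frac1{\operatorname{sh}(\eta/\eta')}\right]_{\eta\ \text{particle},\ \eta'\ \text{hole}},\qquad
d(y)=\frac yr\,\frac{1-by}{1-b/y}\prod_{i=1}^N\Big(1-\frac{\alpha_i}y\Big).
$$
Rows and columns are ordered hook by hook. For a single diagram, the hook formula in Frobenius coordinates says that $\prod_s\operatorname{sh}(g^{\mathrm{hk}(s)})^{-1}=(-1)^{\mathrm{lg}}\Delta\prod_{c(s)\ne0}\operatorname{sh}(g^{c(s)})^{-1}$. By Cauchy's determinant formula, the normalized strip is therefore $\mathfrak q^{|\mu|/2}(-1)^{\sum(N-i+1)|\mu_i|}S(\mu)$, where
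$$
S(\mu)=(-1)^{\mathrm{lg}(\mu)}\,\Delta(\mu)\prod_{s\in\mu}\Big(\frac1d\Big)^{\!*}(y_s)\ \Big\langle\!\!\Big\langle\prod_\eta\mathcal Y(\eta)^{-\varepsilon(\eta)}\Big\rangle\!\!\Big\rangle .\tag{2.5}
$$
Here $F^*(y_s)$ means $F(y_s)$ for an off-diagonal box, and $\operatorname{Res}_{y=y_s}F(y)\,dy/y$ for a diagonal box. We note that $d(y)d(1/y)=P(y)$.

### 2.2 Gluing strips

We define the conjugate spinor strip and the glued partition function by
$$
C(\mu)=(-1)^{|\mu_N|}\,S(\mu_1,\dots,\mu_{N-1},\mu_N^T)\big|_{a_N\to-a_N},\qquad
Z^{XX'}=\sum_\mu\mathfrak q^{|\mu|}X(\mu;m_L)\,X'(\mu;m_R).\tag{2.6}
$$
Then $Z^{SS}$ is the normalized partition function of [7]. The same is true of $Z^{SC}$, except for the factor $(-1)^{|\mu_N|}$, which we justify in section 2.5. Each strip will turn out to be the expansion of a rational function, and these rational functions are what we glue.

For comparison, we also need strips without spinors:
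$$
O(\mu)=(-1)^{\mathrm{lg}(\mu)}\Delta(\mu)\prod_s\Big(-\frac{[y]^2}{P}\Big)^{\!*}(y_s)\prod_{s<s'}\frac{\operatorname{sh}(y_sy_{s'})^2}{\operatorname{sh}(gy_sy_{s'})\operatorname{sh}(y_sy_{s'}/g)} .\tag{2.7}
$$
By the same hook formula, $O(\mu)^2$ is the summand of the Nawata-Zhu formula for the SO($2N$) ADHM integral [4]. We take that formula as the definition of the unrefined Nekrasov function. A vector hypermultiplet multiplies a strip by $\prod_s(\hat M_V-\hat y_s)$. Applied to $O$ and $S$, this gives strips that we call $V$ and $SV$. In particular, $Z^{VV}$ is the Nekrasov function with two vectors.

### 2.3 Lax matrix

In this subsection, we compute the averages in (2.5). We take $N=4$. Smaller $N$ follows by multiplying by $r$ and setting some $A_i$ to zero.

Put $\rho(x)=d(x)/d(1/x)$ and $\rho_0=\lim_{x\to b}(1-b/x)^2\rho(x)$. To the particle sites and hole sites we assign the weights
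$$
\omega(\xi)=[\xi]\,\rho_0\prod_{j=1}^k\rho(bg^j)\quad(\xi=bg^{k+1/2}),\qquad
\omega(\xi)=[\xi]\prod_{j=1}^k\rho(bg^{-j})\quad(\xi=bg^{-k-1/2}).
$$
Inserting (2.1) into (2.3) and using $(1-\xi/\xi')(1-\xi\xi')=\xi(\hat\xi-\hat\xi')$, we find
$$
w(\lambda)=\prod_\xi\omega(\xi)\prod_{\{\xi,\xi'\}}(\hat\xi-\hat\xi')^{2\varepsilon(\xi)\varepsilon(\xi')} .\tag{2.8}
$$
This formula, and the definition of $\mathcal Y$, make sense for any finite set of sites of total charge $c$. We define
$$
F_c^\pm(y)=\frac1{Z_0}\sum_{\text{charge }c}w\,\mathcal Y(y)^{\pm1},\qquad
\Phi(y)=\begin{pmatrix}F_0^+&F_1^-\\F_{-1}^+&F_0^-\end{pmatrix}.
$$

The weight of a set of sites $bg^k$ has order $b^{2\sum|k|+c-c^2}$. Hence, at fixed $y/b$, every coefficient in $b$ is a finite sum and a polynomial in the $A_i$. It is thus enough to prove the identities below for $A_1=g^n$ and $A_2=g^{-n'}$ with arbitrary positive integers $n,n'$. In that case $\omega$ has finite support, (2.8) is a $q$-Racah ensemble in particle-hole variables, and $\Phi$ is a rational function of $\hat y$.

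Adding a site $\xi$ to a set multiplies $w$ by $\omega(\xi)\mathcal Y(\xi)^{2\varepsilon(\xi)}$. Therefore
$$
\operatorname{Res}_{\hat y=\hat\xi}F_c^-=\omega(\xi)F_{c-1}^+(\xi)\ \ \text{(particle site)},\qquad
\operatorname{Res}_{\hat y=\hat\xi}F_c^+=\omega(\xi)F_{c+1}^-(\xi)\ \ \text{(hole site)} .\tag{2.9}
$$
Near a particle site, $\Phi$ is thus a holomorphic matrix times an upper unitriangular matrix with entry $\omega(\xi)/(\hat y-\hat\xi)$. Near a hole site, the same holds with a lower unitriangular matrix. Since $\Phi=1+O(1/\hat y)$ at infinity, $\det\Phi=1$.

Next, consider the row vector
$$
\left(\frac{\langle\!\langle\mathcal Y(y')/\mathcal Y(y)\rangle\!\rangle}{\hat y'-\hat y},\ -\frac1{Z_0}\sum_{\text{charge }1}\frac{w}{\mathcal Y(y)\mathcal Y(y')}\right).
$$
As a function of $\hat y'$, it obeys the same residue conditions as the rows of $\Phi$, and it vanishes at infinity. Its only other pole is at $\hat y'=\hat y$, with residue $(1,0)$. So it equals $(1,0)\,\Phi(y)^{-1}\Phi(y')/(\hat y'-\hat y)$. In terms of the columns $\Phi_1,\Phi_2$, this gives
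$$
\langle\!\langle\mathcal Y(y')/\mathcal Y(y)\rangle\!\rangle=\det\big(\Phi_1(y'),\Phi_2(y)\big).\tag{2.10}
$$

The higher averages reduce to this one:
$$
\det\left[\frac1{\hat\eta_u-\hat\eta'_v}\right]\Big\langle\!\!\Big\langle\prod_{u=1}^n\frac{\mathcal Y(\eta'_u)}{\mathcal Y(\eta_u)}\Big\rangle\!\!\Big\rangle
=\det\left[\frac{\langle\!\langle\mathcal Y(\eta'_v)/\mathcal Y(\eta_u)\rangle\!\rangle}{\hat\eta_u-\hat\eta'_v}\right].\tag{2.11}
$$
To see this, write (2.8) as $\prod\omega$ times the product of two Cauchy determinants. The insertion on the left enlarges one of them by $n$ rows and $n$ columns. The Cauchy-Binet formula turns the sum over $\lambda$ into a bordered determinant. Its Schur complement is the $n\times n$ matrix whose entries are the $n=1$ expressions.

We now introduce the Lax matrix
$$
\mathcal L(y)=\Phi(g^{1/2}y)\begin{pmatrix}d(y)&0\\0&d(1/y)\end{pmatrix}\Phi(g^{-1/2}y)^{-1}.\tag{2.12}
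$$
It satisfies $\mathcal L(1/y)=\operatorname{adj}\mathcal L(y)$ and $\det\mathcal L=P$.

We claim that $\mathcal L$ is a Laurent polynomial. Near $y=x=bg^k$, put $\xi_\pm=g^{\pm1/2}x$ and let $\pi_\pm$ be the triangular entries of $\Phi(g^{\pm1/2}y)$. Their polar parts are $\omega(\xi_\pm)/([\xi_\pm](y/x-1))$.

- For $k>0$, the only possible singularity is in $d(1/y)\pi_+-d(y)\pi_-$. For $k<0$, it is in $d(y)\pi_+-d(1/y)\pi_-$. Both residues vanish by the definition of $\omega$.
- For $k=0$, the product of the three singular matrices is $d(1/y)\begin{pmatrix}\rho(y)-\pi_+\pi_-&\pi_+\\-\pi_-&1\end{pmatrix}$. The double pole cancels by the definition of $\rho_0$, and $d(1/y)$ vanishes at $y=b$.

The points $y=1/x$ are covered by the symmetry of $\mathcal L$, which proves the claim.

As $y\to\infty$, we have $\mathcal L_{11}\sim-y^2/M$ and $\mathcal L_{22}\sim-My^2$. The off-diagonal entries are $O(y)$ and odd under $y\to1/y$. Hence
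$$
\mathcal L(y)=\begin{pmatrix}L(1/y)&\kappa_+[y]\\ \kappa_-[y]&L(y)\end{pmatrix},
$$
where $\kappa_\pm$ are constants and $L$ has five coefficients. Two of these are fixed by the asymptotics. Two more are fixed by $L(\pm1)=d(\pm1)=\pm\chi_C-\chi_S$. The last is fixed by the coefficient $-\chi_V$ of $y^3$ in $\det\mathcal L=P$. The result is
$$
L(y)=-[y][My]-\chi_S+\frac{\chi_C[My]-\chi_V[y]}{[M]} .\tag{2.13}
$$
For all $N\le4$, the trace is
$$
T(y)=\operatorname{tr}\mathcal L=-(M^{-1}+\delta_{N,4}M)[y]^2-2\chi_S+\chi_C\,\hat y .\tag{2.14}
$$

We also need the value of $L$ at $y=\alpha_i$, for $i=\pm1,\dots,\pm4$. Decompose $\chi_S=\alpha_i^{1/2}\theta+\alpha_i^{-1/2}\bar\theta$, $\chi_C=\alpha_i^{1/2}\bar\theta+\alpha_i^{-1/2}\theta$ and $\chi_V=\hat\alpha_i+\nu$. Then $\theta,\nu,\bar\theta$ are the elementary symmetric functions of the four spinor weights of SO(6), and (2.13) gives
$$
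L_i:=\frac{L(\alpha_i)}{[\alpha_i]}
=-\frac{1-M\alpha_i^{1/2}\theta+M^2\alpha_i\nu-M^3\alpha_i^{3/2}\bar\theta+M^4\alpha_i^2}{[M]M^2\alpha_i}
=-\frac{\prod_{w\in S,\ w\cdot e_i=1/2}(1-M\alpha^w)}{[M]M^2\alpha_i},\tag{2.15}
$$
where $e_{-i}=-e_i$. Finally, $\det\mathcal L(\alpha_i)=0$ gives $\kappa:=\kappa_+\kappa_-=-L_iL_{-i}\ne0$.

### 2.4 Perturbative part

We now evaluate $Z_0$, again starting with $N=4$. The function $\mathcal Y$ telescopes over the boxes:
$$
\mathcal Y(y)=\prod_{s\in\lambda}\frac{(1-g^{1/2}x_sy)(1-g^{1/2}x_s/y)}{g\,(1-g^{-1/2}x_sy)(1-g^{-1/2}x_s/y)} .
$$
Comparing with (2.3), the shift $A_1\to g^{\pm1}A_1$ multiplies $w(\lambda)$ by $\mathcal Y(g^{\pm1/2}\alpha_1)^{\mp1}$. Since $d(\alpha_1)=0$, equations (2.12) and (2.15) give
$$
\frac{Z_0(gA_1)Z_0(A_1/g)}{Z_0(A_1)^2}=\frac{L(\alpha_1)}{d(1/\alpha_1)}
=\frac{(1-QA_1)\prod_{1<j<k}(1-QA_1A_jA_k)}{(1-QA_1A_2A_3A_4)\prod_{j>1}(1-QA_1A_j)} .
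$$
The plethystic exponential of $Q\prod_i(1-A_i)/\zeta^2$ satisfies the same equation. The logarithm of its ratio to $Z_0$ has coefficients polynomial in $A_1$, and the second difference multiplies $A_1^k$ by $g^k-2+g^{-k}$. So this ratio is independent of $A_1$. Both functions equal 1 at $A_1=1$, and we conclude that
$$
\boxed{\ \sum_\lambda w(\lambda)=\mathrm{PE}\left[\frac{gQ}{(1-g)^2}\prod_{i=1}^N(1-A_i)\right]\qquad(N\le4).\ }\tag{2.16}
$$
This is the identity conjectured in [7]. The perturbative part derived there therefore holds unconditionally.

The restriction on $N$ is necessary. With $\varpi(x)=\prod_i(1-A_ix)$, the coefficients of $Q^2$ on the two sides are
$$
\frac{\varpi(1)}{\zeta^2}\left(\sum_iA_i-\hat g+\frac{g^{-3}\varpi(g)+g^3\varpi(1/g)}{[g]^2}\right)
\quad\text{and}\quad
\frac{\varpi(1)}2\left(\frac{\varpi(1)}{\zeta^4}+\frac{\varpi(-1)}{[g]^2}\right).
$$
For $N=5$ their difference is $-\zeta^{-2}\prod_iA_i(1-A_i)\neq0$. Larger $N$ contains this case by specialization.

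### 2.5 Pfaffian formula

Let $\mathcal M(y)$ be a rational $2\times2$ matrix with $\mathcal M(1/y)=\operatorname{adj}\mathcal M(y)$. Suppose its poles in $\mathbb C^\times$ are simple, lie at $\alpha_{\pm1},\dots,\alpha_{\pm N}$, and have residues of rank one. The symmetry lets us write
$$
\mathcal M_i:=\operatorname{Res}_{y=\alpha_i}\mathcal M(y)\frac{dy}y=B_i\det(B_{-i},\,\cdot\,),\qquad B_i\in\mathbb C^2 .
$$
Define vectors and an amplitude by
$$
\varphi_{i,k}=\mathcal M(\alpha_ig^k)\cdots\mathcal M(\alpha_ig)B_i,\qquad
\boxed{\ X(\mu)=(-1)^{\mathrm{lg}(\mu)}\operatorname{Pf}\left[\frac{\det(\varphi_{j,l},\varphi_{i,k})}{\operatorname{sh}(\alpha_i\alpha_jg^{k+l+1})}\right].\ }\tag{2.17}
$$
Each diagonal hook of $\mu_i$ contributes the two consecutive indices $(i,\text{arm})$ and $(-i,\text{leg})$. The amplitude is unchanged under $B_{\pm i}\to t^{\pm1}B_{\pm i}$ and under constant conjugation of $\mathcal M$. In particular, we may set $\kappa_+=1$ and $\kappa_-=\kappa$.

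We show that all our strips have this form, with
$$
\mathcal M^S=\frac{\mathcal L}{P},\qquad \mathcal M^C=\mathcal M^S\big|_{a_N\to-a_N},\qquad
\mathcal M^O=-\frac{[y]}{P}\begin{pmatrix}-y^{-1}&1\\-1&y\end{pmatrix},\tag{2.18}
$$
and with an extra factor $\hat M_V-\hat y$ when a vector is added.

**Spinor strip.** By (2.12) and $d(\alpha_i)=0$, we can take $B_i=(1/d)^*(\alpha_i)\,\Phi_2(g^{1/2}\alpha_i)$ and $B_{-i}=\Phi_1(g^{-1/2}\alpha_i)$ for $i>0$. Equation (2.12) also gives
$$
\mathcal M^S(y)\Phi_2(g^{-1/2}y)=\frac{\Phi_2(g^{1/2}y)}{d(y)},\qquad
\mathcal M^S(1/y)\Phi_1(g^{1/2}y)=\frac{\Phi_1(g^{-1/2}y)}{d(y)} .
$$
So $\varphi_{i,k}$ is $\Phi_2$ evaluated at the particle, and $\varphi_{-i,l}$ is $\Phi_1$ evaluated at the hole, times the box factors of (2.5). By (2.10) and (2.11), it remains to use the identity
$$
\operatorname{Pf}\left[\frac{\det(\varphi_v,\varphi_u)}{\operatorname{sh}(z_uz_v)}\right]
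=\frac{\det[1/\operatorname{sh}(z_uz_v)]}{\det[1/(\hat z_u-\hat z_v)]}\,\det\left[\frac{\det(\varphi_v,\varphi_u)}{\hat z_u-\hat z_v}\right].\tag{2.19}
$$
On the right, $u$ runs over odd and $v$ over even indices in $1,\dots,2n$. We apply it with $z_u=\eta$ for particles and $z_v=1/\eta$ for holes.

To prove (2.19), let $W$ be the $2n\times2n$ determinant with rows $(\varphi_u,\hat z_u\varphi_u,\dots,\hat z_u^{n-1}\varphi_u)$. Passing to the Lagrange basis for the even nodes shows that the last determinant in (2.19) is $W$ times a factor independent of $\varphi$.

The Pfaffian multiplied by $\prod_{u<v}\operatorname{sh}(z_uz_v)$ is, like $W$, multilinear in $\varphi$ and antisymmetric in the pairs $(z_u,\varphi_u)$. To compare the two, we may let each $\varphi_u$ be a coordinate vector. Both vanish unless the two coordinate vectors occur equally often, and then we may assume that they alternate. By Cauchy's formula, both are then, up to sign, the product of the Vandermonde determinants of the odd and of the even $\hat z_u$. So the two sides of (2.19) are proportional, and the alternating choice fixes the factor to be 1.

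**Conjugate spinor strip.** The flip $a_N\to-a_N$ exchanges the labels $N$ and $-N$. For a hook of $\mu_N$ with arm $k$ and leg $l$, restoring the order of its indices and the sign $(-1)^{\mathrm{lg}}$ gives $(-1)^{k+l+1}$. The product over hooks is the sign in (2.6).

**Strip without spinors.** With $\phi(y)=(y^{-1/2},y^{1/2})^t$, we have $\mathcal M^O=-([y]/P)\,\phi(y)\det(\phi(1/y),\cdot)$. Hence $\varphi_{i,k}\propto\phi(\alpha_ig^k)$, and (2.17) is Schur's Pfaffian $\operatorname{Pf}[\operatorname{sh}(z_u/z_v)/\operatorname{sh}(z_uz_v)]$ times box factors. It evaluates to
$$
(-1)^{\mathrm{lg}}\Delta\prod_s\Big(-\frac{[y]}P\Big)^{\!*}(y_s)\ \prod_{\eta<\eta'}\operatorname{sh}(\eta\eta')^{-\varepsilon(\eta)\varepsilon(\eta')}\prod_{x}[x],
$$
where $x$ runs over the geometric means of consecutive boxes of each hook. This equals (2.7), by the character identity
$$
-\zeta^2\sum_{s<s'}y_sy_{s'}=-\sum_{\eta<\eta'}\varepsilon(\eta)\varepsilon(\eta')\,\eta\eta'+\sum_xx^2-\sum_sy_s^2 .
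$$

In summary, every instanton coefficient of $Z^{XX'}$ is a finite sum of products of two explicit Pfaffians. At one instanton, with $h_i=\operatorname{tr}\mathcal M_i$ and $P_i=\prod_{j\ne|i|}(\hat\alpha_j-\hat\alpha_i)$, we have
$$
Z^{XX'}=1+\frac{\mathfrak q}{\zeta^2}\sum_{i=1}^Nh_i^Xh_i^{X'}+\cdots,\qquad
h_i^S=-\frac{T(\alpha_i)}{[\alpha_i]P_i},\qquad h_i^O=\frac{[\alpha_i]}{P_i}.\tag{2.20}
$$
Without the sign in (2.6), the term $i=N$ in $Z^{SC}$ would be reversed. The result would not be Weyl invariant. Since $Mh^S$ and $Mh^C$ both tend to $h^O$ as $M\to0$, it would also not reduce to the pure gauge theory at large masses.

## 3 Instanton partition function via loop group

In this section, we express the strips in terms of the Lie algebra alone, so that its isomorphisms act on them.

### 3.1 Loop group element

We assume that $\mathcal M$ vanishes at $0$ and $\infty$. This holds for $O,S,C$ when $N=3,4$, and for $V,SV$ when $N=4$. Then $\sum_i\mathcal M_i=0$ and $\mathcal M(y)=\sum_i\alpha_i\mathcal M_i/(y-\alpha_i)$.

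Let $\mathbb C^{2N}$ have a basis $v_i$ with $(v_i,v_j)=\delta_{i+j,0}$. Define
$$
Dv_i=\alpha_iv_i,\qquad Bv_i=B_i,\qquad (v,B^*\varphi)=\det(Bv,\varphi),\qquad E=B^*B .
$$
Then $E\in\mathfrak{so}(2N)$ has rank two, and $E^2=0$ because $BB^*=\sum\mathcal M_i=0$. These properties characterize the minimal nilpotent orbit, and every element of that orbit has the form $B^*B$. The Cartan components of $E$ are the $h_i$, and $\mathcal M(y)=BD(y-D)^{-1}B^*$.

We introduce the loop $\Lambda(z)=e^{zE}D$ and the unique formal solution of
$$
\Psi(g^{1/2}z)\,D=\Lambda(z)\,\Psi(g^{-1/2}z),\qquad\Psi(0)=1 .\tag{3.1}
$$
It takes values in SO($2N$). Writing $\Psi(z)v_i=\sum_k\Psi_{i,k}z^k$, equation (3.1) reads
$$
(\alpha_ig^k-D)\Psi_{i,k}=g^{1/2}ED\Psi_{i,k-1},
$$
so that $BD\Psi_{i,k}=g^{k/2}\alpha_i\varphi_{i,k}$. Now expand
$$
\frac{(\Psi(z)v_i,\Psi(z')v_j)-\delta_{i+j,0}}{z-z'}=\sum_{k,l\ge0}K_{ij}^{kl}z^kz'^l .
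$$
We have $(e^{zE}v,e^{z'E}v')=(v,v')-(z-z')\det(Bv,Bv')$. Together with (3.1), this gives
$$
(1-\alpha_i\alpha_jg^{k+l+1})K_{ij}^{kl}=g^{1/2}\det(BD\Psi_{i,k},BD\Psi_{j,l}).\tag{3.2}
$$
Thus $K_{ij}^{kl}$ is $(\alpha_i\alpha_j)^{1/2}$ times the kernel in (2.17). This factor cancels in the Pfaffian, since $i$ and $-i$ occur equally often.

Next, take free fermions with $\langle0|\psi_v(z)\psi_{v'}(z')|0\rangle=(v,v')/(z-z')$. Their bilinears are level-one currents, satisfying
$$
[J_n(\mathsf x),\psi_v(z)]=z^n\psi_{\mathsf xv}(z),\qquad
[J_n(\mathsf x),J_{n'}(\mathsf y)]=J_{n+n'}([\mathsf x,\mathsf y])+n\,\delta_{n+n',0}(\mathsf x|\mathsf y),
$$
with $(\mathsf x|\mathsf y)=\frac12\operatorname{tr}\mathsf x\mathsf y$. Write $\Psi(z)=\exp\sum_{n>0}\mathsf x_nz^n$, and put $\mathcal U=\exp\sum_{n>0}J_n(\mathsf x_n)$. Then $\mathcal U|0\rangle=|0\rangle$ and $\mathcal U\psi_v(z)\mathcal U^{-1}=\psi_{\Psi(z)v}(z)$.

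Let $|\mu\rangle$ be $(-1)^{\mathrm{lg}(\mu)}$ times the state obtained by applying $\psi_{i,-k-1/2}\psi_{-i,-l-1/2}$ for each hook of $\mu_i$ with arm $k$ and leg $l$. Wick's theorem and (3.2) give $X(\mu)=\langle0|\mathcal U|\mu\rangle$. By the boson-fermion correspondence,
$$
\tau_X(p):=\sum_\mu X(\mu)\prod_{i=1}^Ns_{\mu_i}(p^{(i)})=\langle0|\,\mathcal U\exp\Big(\sum_{n>0}\frac{J_{-n}(p_n)}n\Big)|0\rangle .\tag{3.3}
$$
Here $s_{\mu_i}$ is the Schur function in the power sums $p_n^{(i)}$, and $p_n=\sum_ip_n^{(i)}e_i$ lies in the Cartan subalgebra.

The right side of (3.3) is determined by the current commutation relations and by $J_n|0\rangle=0$ for $n\ge0$. Equation (3.1) involves only $E$ and $\operatorname{Ad}D$. Hence **$\tau$ is unchanged when a Lie algebra isomorphism preserving the Cartan subalgebra and the invariant form is applied to $E$, $D$ and $p$ together.** In particular, it is unchanged when $E$ is conjugated by the torus.

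The gluing (2.6) is the Hall scalar product of $\tau_X$ and $\tau_{X'}$, weighted by $\mathfrak q^{\text{degree}}$. In this product $p_n^{(i)}$ is adjoint to $n\,\partial/\partial p_n^{(i)}$, so the gluing is invariant under orthogonal transformations of the index $i$.

Finally, we record the characters of $\Lambda(z)$. We have
$$
(-y)^{-N}\det\big(y-\Lambda(z)\big)=P(y)\det\big(1-z\mathcal M(y)\big).\tag{3.4}
$$
At $y=\pm1$, the left side is $(\chi_C(\Lambda)\mp\chi_S(\Lambda))^2$. For the spinor strip, the right side is $P-zT+z^2$, which at $y=\pm1$ equals $(\pm\chi_C-\chi_S-z)^2$. Using also the coefficient of $y^{N-1}$, we obtain
$$
\chi_S(\Lambda)=\chi_S+z,\qquad\chi_C(\Lambda)=\chi_C,\qquad\chi_V(\Lambda)=\chi_V+\delta_{N,3}\,z/M .\tag{3.5}
$$
For the conjugate spinor strip, $S$ and $C$ are exchanged.

### 3.2 SO(8) and triality

Let $H_{ij}=\delta_{ij}-\frac12$. This orthogonal matrix preserves the roots and the weights of $C$, and it exchanges the weights of $V$ and $S$. It lifts to an automorphism $\vartheta$ of $\mathfrak{so}(8)$, which preserves the minimal orbit. We compare the nilpotent elements of the different strips through their torus invariants.

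For a root $\beta=e_i+e_j$, let $E_\beta$ be the corresponding component of $E$. Then
$$
I_\beta:=(E_\beta|E_{-\beta})=\det(B_{-i},B_{-j})\det(B_j,B_i)=\operatorname{tr}(\mathcal M_i\mathcal M_{-j}).
$$
For the strip $O$, the rank-one form of $\mathcal M^O$ gives $I_\beta=\operatorname{sh}(\alpha_i/\alpha_j)^2/(P_iP_j)$. A vector multiplies this by $(\hat M_V-\hat\alpha_i)(\hat M_V-\hat\alpha_j)$. For the spinor strip,
$$
\mathcal M_i=-\frac1{P_i}\begin{pmatrix}-L_{-i}&1\\ \kappa&L_i\end{pmatrix},\qquad
I_\beta=-\frac{(L_i-L_j)(L_{-i}-L_{-j})}{P_iP_j}.
$$
In (2.15), $L_i$ and $L_j$ share the two factors with $w\cdot\beta=1$. In the difference of the remaining quadratic factors, the terms linear in $M$ cancel, leaving $(\alpha_i^{-1}-\alpha_j^{-1})(1-M^2)$. Hence
$$
L_i-L_j=\frac{\alpha_i^{-1}-\alpha_j^{-1}}M\prod_{w\in S,\ w\cdot\beta=1}(1-M\alpha^w).
$$
Using $\hat\alpha_i-\hat\alpha_k=\operatorname{sh}(\alpha_i\alpha_k)\operatorname{sh}(\alpha_i/\alpha_k)$, all cases take the form
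$$
I_\beta=-\frac{\prod_{w\cdot\beta=1}\big(\hat M-\widehat{\alpha^w}\big)}{\operatorname{sh}(\alpha^\beta)^2\prod_{\gamma\cdot\beta=1}\operatorname{sh}(\alpha^\gamma)} .\tag{3.6}
$$
Here $\gamma$ runs over the roots, and $w$ runs over the weights of the hypermultiplets on the strip, each with its own mass. This has the shape of the terms in the one-instanton formula of [16], and it is covariant under triality.

Let $E'$ be the image under $\vartheta$ of the element of a strip $X\in\{O,V,S,C,SV\}$ at Coulomb moduli $a$. Let $E''$ be the element of the strip with $V$ and $S$ exchanged, at Coulomb moduli $Ha$. By (3.6), they have the same $I_\beta$. We show in two steps that they are conjugate under the torus.

First, we compare the Cartan parts. Since $\mathcal M_{-j}=\mathcal M_j-h_j$, we have $h_ih_j=I_{e_i-e_j}-I_{e_i+e_j}$ for distinct $i,j>0$. The $h''_i$ are nonzero, so $h'=\pm h''$. To fix the sign, consider the coefficient of $z$ in the adjoint character of $\Lambda(z)$. It is linear in $h$ and invariant under $\vartheta$. By (3.4), it is the coefficient of $y^2$ in $-P\operatorname{tr}\mathcal M$. This equals $1$ for $O$, $\hat M$ for $V,S,C$, and $\hat M\hat M_V+\chi_C$ for $SV$. These values are nonzero and agree for $E'$ and $E''$. Thus $h'=h''$.

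Second, consider the traceless parts $\mathsf s_i$ of $\mathcal M_1,\dots,\mathcal M_4$. Their Gram matrix is
$$
\operatorname{tr}\mathsf s_i^2=\tfrac12h_i^2,\qquad\operatorname{tr}\mathsf s_i\mathsf s_j=I_{e_i-e_j}-\tfrac12h_ih_j ,
$$
so it is the same for $E'$ and $E''$. By (2.13) and (2.18), $\mathsf s''_i$ is proportional to $\begin{pmatrix}x_i&1\\ \kappa&-x_i\end{pmatrix}$, where $x_i$ is a nonconstant linear function of $\hat\alpha_i$, and $\kappa=-1$ for $O,V$. The $\mathsf s''_i$ therefore span a nondegenerate plane in $\mathfrak{sl}_2$, and the Gram matrix has rank two. Then the $\mathsf s'_i$ also span a nondegenerate plane, and $\mathsf s'_i\mapsto\mathsf s''_i$ defines an isometry between the planes.

This isometry extends to an element of $\mathrm{SO}(3)=\operatorname{Ad}\mathrm{SL}_2$. The action of $\mathrm{SL}_2$ on $B'$ does not change $E'$, so we may assume $\mathcal M'_i=\mathcal M''_i$. It follows that $B'_{\pm i}=t_i^{\pm1}B''_{\pm i}$, which is conjugation by the torus.

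By section 3.1, we have proved
$$
\begin{aligned}
\tau_S(a,m;p)&=\tau_V(Ha,m;Hp), &\tau_C(a,m;p)&=\tau_C(Ha,m;Hp),\\
\tau_O(a;p)&=\tau_O(Ha;Hp), &\tau_{SV}(a,m,m_V;p)&=\tau_{SV}(Ha,m_V,m;Hp).
\end{aligned}\tag{3.7}
$$
The first relation shows that $S(\mu)$ is a polynomial in $\hat M$ of degree at most $|\mu|$. Gluing two strips, we obtain, to all instanton orders,
$$
\boxed{\ Z^{SS}(a;m_L,m_R)=Z^{VV}(Ha;m_L,m_R),\qquad Z^{SC}(a;m_L,m_R)=Z^{VC}(Ha;m_L,m_R).\ }\tag{3.8}
$$
The same holds for any two of the five strips. This covers the pure theory, the theory with one spinor, and the theory with two spinors and two vectors.

### 3.3 SO(6) and SO(4)

We define the U($n$) Nekrasov function with matter and Chern-Simons factor $u(x)$ by
$$
Z_{U(n)}(\sigma;u)=\sum_\nu\mathfrak q^{|\nu|}\,\frac{\prod_{s\in\nu}u(x_s)}{\prod_{i,j}N_{\nu_i\nu_j}(\sigma_i/\sigma_j)},
$$
where $\nu_j$ is based at $\sigma_j$.

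For $N=3$, we use the representation $S$ to identify $\mathfrak{so}(6)$ with $\mathfrak{sl}_4$. Then $D$ has eigenvalues $\sigma=(\alpha_1/r,\alpha_2/r,\alpha_3/r,r)$, and $E$ becomes a nilpotent matrix of rank one. The coefficients of its loop's characteristic polynomial are $\chi_S(\Lambda),\chi_V(\Lambda),\chi_C(\Lambda)$. By (3.4) and (3.5),
$$
\det(x-\Lambda(z))=\prod_j(x-\sigma_j)-z\,x^2u_X(x),\qquad u_S=x-M^{-1},\quad u_C=x^{-1}-M^{-1},\quad u_O=-1 .
$$
To compute $\tau$ in this description, embed $\mathfrak{sl}_4$ in $\mathfrak{so}(8)$ through $\mathbf 4\oplus\bar{\mathbf 4}$. This embedding preserves the invariant form. The U(1) current commutes with $\mathfrak{sl}_4$, so (3.3) does not depend on the extra Cartan direction.

Since $E$ has rank one, we can choose $B_j\propto(0,1)^t$ and $B_{-j}\propto(1,0)^t$ for $j>0$. Then $\mathcal M=\operatorname{diag}(f(1/y),f(y))$ and $\det(x-\Lambda)=(1-zf(x))\prod_j(x-\sigma_j)$, which gives $f=x^2u_X/\prod_j(x-\sigma_j)$. The Pfaffian (2.17) reduces to $(-1)^{\mathrm{lg}}\Delta(\nu)\prod_sf^*(x_s)$. By (2.1) and the hook formula,
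$$
\Delta(\nu)^2\prod_s\left[\Big(\frac{x^2}{\prod_j(x-\sigma_j)}\Big)^{\!*}(x_s)\right]^2=\prod_{i,j}N_{\nu_i\nu_j}(\sigma_i/\sigma_j)^{-1}.
$$
Therefore, for $X,X'\in\{O,S,C\}$,
$$
\boxed{\ Z^{XX'}_{SO(6)}=Z_{U(4)}(\sigma;u_Xu_{X'}).\ }\tag{3.9}
$$
Here $u_X$ contains $M_L$ and $u_{X'}$ contains $M_R$. Two spinors give two flavors at Chern-Simons level $\pm1$, depending on the sign convention. One spinor and one conjugate spinor give two flavors at level 0.

For $N=2$, we add a color $\alpha_0$ in front of $\alpha_1,\alpha_2$ and send $\alpha_0\to0$ in (3.9), with $X,X'\in\{S,C\}$. We keep $b$ fixed for each strip, and we keep $\alpha_0\mathfrak q$ fixed. Below, $r,M,\mathfrak q$ denote the $N=2$ parameters. The denominators of (2.17) consist of monomials and factors $1-g^k\alpha_i\alpha_j$, so the limit can be taken order by order in $b$.

On the left side of (3.9), $w(\lambda)$ becomes the $N=2$ weight, and $\mu_0$ decouples from the other diagrams. By (2.4), a box of $\mu_0$ contributes $-g^{c(s)/2}/(M\operatorname{sh}g^{\mathrm{hk}(s)})$ to each strip amplitude after rescaling. The Cauchy identity sums these contributions to $\mathrm{PE}[\mathfrak q/(\zeta^2M_LM_R)]$.

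On the right side, the $\sigma_j$ separate into a large pair $\alpha_0^{-1/2}r'^{\pm1}$, with $r'=(\alpha_1/\alpha_2)^{1/2}$, and a small pair $\alpha_0^{1/2}r^{\pm1}$. By (2.1), the Nekrasov factors between the two pairs contribute $\alpha_0^2x^{-2}$ for each box of the large pair and $\alpha_0^2x^2$ for each box of the small pair, where $x$ is the rescaled position. We obtain
$$
\boxed{\ Z^{XX'}_{SO(4)}\ \mathrm{PE}\left[\frac{\mathfrak q}{\zeta^2M_LM_R}\right]=Z_{U(2)}(r'^{\pm1};u'_Xu'_{X'})\ Z_{U(2)}(r^{\pm1};u''_Xu''_{X'}),\ }\tag{3.10}
$$
$$
u'_S=1-\frac1{Mx},\qquad u'_C=-\frac1{Mx},\qquad u''_S=-\frac xM,\qquad u''_C=1-\frac xM .
$$

This case illustrates the sign in (2.6). From (2.20), up to the common factor $1/([r][r'])$,
$$
h^S=\Big([r]-\frac{[\alpha_1]}{M},\ \frac{[\alpha_2]}M-[r]\Big),\qquad
h^C=\Big([r']-\frac{[\alpha_1]}{M},\ \frac{[\alpha_2]}M+[r']\Big).
$$
The mass-independent terms cancel in $h^S\cdot h^C$, as (3.10) requires. With the opposite sign they would add up to $2/([r][r'])$, which couples the two SU(2) factors.

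### 3.4 Seiberg-Witten curve and boundary conditions

In this subsection, we take $N=4$. For $R=V,S,C$, we define the current
$$
\mathcal T_R(z)=\sum_{w\in R}\alpha^w\exp\Big(\sum_{n>0}\frac{\operatorname{sh}g^n}nz^nJ_{-n}(w)\Big)\exp\Big(\sum_{n>0}\frac{\operatorname{sh}g^n}nz^{-n}J_n(w)\Big).
$$
It is a quantized character of $R$, of the kind that appears in deformed W-algebras [17]. By bosonization, $\mathcal T_V(z)=\zeta z\sum_i\alpha_i\psi_{v_i}(g^{1/2}z)\psi_{v_{-i}}(g^{-1/2}z)$. Equation (3.1) and the orthogonality of $\Psi$ give
$$
\mathcal U\,\mathcal T_V(z)\,\mathcal U^{-1}=\chi_V(\Lambda(z))+\zeta z\sum_i:\!\psi_{\Lambda(z)v_i}(g^{1/2}z)\,\psi_{v_{-i}}(g^{-1/2}z)\!:.
$$
Acting on $\langle0|$, only annihilation modes survive, and each fermion is $O(z^{-1})$. Since $\Lambda$ is linear in $z$, the second term then has no positive powers of $z$.

This argument applies to any $E$ in the minimal orbit, and hence to the triality images of $E$. So for each $R$, the positive powers of $z$ in $\langle0|\mathcal U\,\mathcal T_R(z)$ are those of $\chi_R(\Lambda(z))\langle0|\mathcal U$. Transposition sends $\mathcal T_R(z)$ to $\mathcal T_R(1/z)$, so the right strip determines the negative powers in the same way.

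We insert $\mathcal T_R(1/t)$ in the middle of the color branes, with a factor $\mathfrak q^{\text{degree}/2}$ on each side, and divide by $Z^{XX'}$. By (3.5), $\langle\mathcal T_V\rangle=u_V$ in both theories, and
$$
\begin{aligned}
SS:&\quad\langle\mathcal T_S\rangle=u_S+\mathfrak q^{1/2}(t+t^{-1}),&\langle\mathcal T_C\rangle&=u_C,\\
SC:&\quad\langle\mathcal T_S\rangle=u_S+\mathfrak q^{1/2}t^{-1},&\langle\mathcal T_C\rangle&=u_C+\mathfrak q^{1/2}t,
\end{aligned}\tag{3.11}
$$
where the $u_R$ are independent of $t$. These identities are exact in $\hbar$.

To compare with [7], we multiply the SO(8) curve found there by $\mathfrak q/t^2$. It becomes a monic Laurent polynomial of degree four in $w$, invariant under $w\to1/w$. It therefore has the form $w^{-4}\det(w-\mathcal G(t))$ for a conjugacy class $\mathcal G(t)$ in Spin(8). Its values at the O5-planes $w=\pm1$ are $(\chi_C(\mathcal G)\mp\chi_S(\mathcal G))^2$.

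Setting these characters equal to the right sides of (3.11) gives, with constants $U_\pm$,
$$
\mathfrak q\,(t+U_\pm+t^{-1})^2\quad(SS),\qquad\mathfrak q\,(t+U_\pm\mp t^{-1})^2\quad(SC).
$$
These are the boundary conditions of [7], where for $SC$ we obtain the second of their two equivalent sign choices. The relative sign at the two O5-planes thus records whether the left and right strips shift the same spinor character or opposite ones. We stress that identifying $\langle\mathcal T_R\rangle$ with $\chi_R(\mathcal G)$ as $\hbar\to0$ is a saddle point approximation, which we do not prove here. None of (3.7)–(3.11) depends on it.

## 4 Conclusion and Discussion

In this paper, we have summed exactly the spinor strips of the O5-plane topological vertex for SO(4), SO(6) and SO(8). The Lax matrix (2.13) proves the conjectured perturbative identity (2.16), and it gives the finite Pfaffian (2.17) for arbitrary color diagrams.

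As for the instanton part, the loop group description gives the all-order equalities (3.8)–(3.10). They identify the partition functions of [7] with ADHM Nekrasov functions in every case except SO(8) with one spinor and one conjugate spinor. No triality frame of that theory has only vectors, and there we have shown the agreement of different frames. The same argument proves pure SO(8) triality and the equality of the pure SO(6) and SU(4) functions at every instanton number. As for the Seiberg-Witten geometry, the exact identities (3.11) explain the two types of boundary conditions through the spinor characters.

Several questions remain. We have not evaluated the O($j$) integrals of [5, 6]. For one spinor, our results show that their agreement with the topological vertex is equivalent to the isomorphism identities that [5] checked up to five instantons. For $N\ge5$, the failure of (2.16) indicates that the strip must be modified before it can describe spinors of SO(10) or SO(12). Finally, our method relies on free fermions, so the refined partition function will need a different approach.

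## References

[1] G. Zafrir, *Brane webs and O5-planes*, arXiv:1512.08114.

[2] H. Hayashi, S.-S. Kim, K. Lee and F. Yagi, *Discrete theta angle from an O5-plane*, arXiv:1707.07181.

[3] N. Nekrasov, *Seiberg-Witten prepotential from instanton counting*, hep-th/0206161; N. Nekrasov and S. Shadchin, *ABCD of instantons*, hep-th/0404225.

[4] S. Nawata and R.-D. Zhu, *Instanton counting and O-vertex*, arXiv:2107.03656.

[5] Y. Chen, J. Jiang, S. Nawata and Y. Shao, *Instantons on Young diagrams with matters*, arXiv:2301.02342.

[6] H.-C. Kim, J. Kim, S. Kim, K.-H. Lee and J. Park, *6d strings and exceptional instantons*, arXiv:1801.03579.

[7] X. Li and F. Yagi, *Thermodynamic limit for SO(2N) gauge theories with spinors/conjugate spinors*, arXiv:2607.07347.

[8] S.-S. Kim and F. Yagi, *Topological vertex formalism with O5-plane*, arXiv:1709.01928.

[9] H. Hayashi and R.-D. Zhu, *More on topological vertex formalism for 5-brane webs with O5-plane*, arXiv:2012.13303.

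[10] A. Borodin and D. Boyarchenko, *Distribution of the first particle in discrete orthogonal polynomial ensembles*, Commun. Math. Phys. 234 (2003).

[11] A. Dzhamay and A. Knizel, *q-Racah ensemble and q-P$(E_7^{(1)}/A_1^{(1)})$ discrete Painlevé equation*, arXiv:1903.06159.

[12] A. Borodin, G. Olshanski and E. Strahov, *Giambelli compatible point processes*, Adv. Appl. Math. 37 (2006).

[13] T. Sundquist, *Two variable Pfaffian identities and symmetric functions*, J. Algebraic Combin. 5 (1996); M. Ishikawa, S. Okada, H. Tagawa and J. Zeng, *Generalizations of Cauchy's determinant and Schur's Pfaffian*, Adv. Appl. Math. 36 (2006); H. Rosengren, *Multivariable Christoffel-Darboux kernels and characteristic polynomials of random Hermitian matrices*, SIGMA 2 (2006).

[14] P. Gavrylenko and A. Marshakov, *Free fermions, W-algebras and isomonodromic deformations*, arXiv:1605.04554; P. Gavrylenko and O. Lisovyy, *Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions*, arXiv:1608.00958; P. Gavrylenko, arXiv:2501.01419.

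[15] M. Bertola, F. Del Monte and J. Harnad, *Fredholm Pfaffian τ-functions for orthogonal isospectral and isomonodromic systems*, arXiv:2112.12666.

[16] J. Kim, S.-S. Kim, K.-H. Lee, K. Lee and J. Song, *Instantons from blow-up*, arXiv:1908.11276.

[17] E. Frenkel and N. Reshetikhin, *Deformations of W-algebras associated to simple Lie algebras*, q-alg/9708006.
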